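\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Bounds and Sign Reversal for Non-linear Transport in Quantum-Hall Smectics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anisotropic states seen in partially filled high Landau levels can be described as arrays of coupled chiral edges. Their non-linear resistivities are set by the dimensions $\Delta_e$ and $\Delta_h$ for scattering across electron and hole stripes. For one half-filled level, MacDonald and Fisher found numerically that $\Delta_e$ rises from about $2/\pi$ to $0.772$ as a screening plane is withdrawn. We prove the sharp bound $\Delta_e\Delta_h\ge4/\pi^2$ for every stable interaction and every filling. For edges treated as line charges we solve the screening problem at all fillings, and prove that the smaller dimension increases strictly with the distance to the plane. We then include cyclotron form factors, exchange and the polarizability of the filled levels, in the limit of large Landau index at $1\le r_s\le3/2$. At half filling $\Delta_e$ now exceeds one when the plane is remote, and the locking interactions which were expected to crystallize the stripes are irrelevant. A nearby plane makes them relevant and reverses the signs of both non-linearities.
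\end{abstract}

\section{Introduction}

Clean two-dimensional electron systems conduct very anisotropically when a Landau level of index $N\ge2$ has partial filling $\nu^*=\nu-[\nu]$ near $1/2$ \cite{expt}. The effect is attributed to the stripe states of Hartree-Fock theory \cite{fks,moessner}, in which electron stripes of width $a\nu^*$ alternate with hole stripes of width $a(1-\nu^*)$. These states have smectic symmetry \cite{fradkin}.

MacDonald and Fisher \cite{mfprb} treated the stripe edges as coupled Luttinger liquids. They related the transport non-linearities to $\Delta_e$ and $\Delta_h$, and concluded that interstripe locking always destabilizes the smectic. In Ref.~\cite{mf} they examined a metallic plane at distance $d$ from the electrons. For $N=2$ and $\nu^*=1/2$ they computed a $\Delta_e$ which grows with $d$, from nearly the nearest-neighbor value $2/\pi$ to $0.772$. In their theory the plane changes the size of the non-linearities but never their sign.

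Later work showed that the dimensions depend on non-universal functions, so that symmetry alone does not exclude a stable smectic \cite{sliding,lawler}. Yi, Fertig and C\^ot\'e \cite{yi} found numerically that locking and pinning can be irrelevant, in a different model which lacks particle-hole symmetry. Lopatnikova {\it et al.} \cite{lopatnikova} derived the edge Hamiltonian with screening by the filled levels \cite{ag}, and applied it to collective modes and tunneling. Sammon {\it et al.} \cite{sammon} made the linear transport theory quantitative. We know of no general bounds on the non-linear exponents, and of no analytic treatment of their dependence on $d$.

We obtain three results within the edge model.
i) Every stable elastic kernel obeys $\Delta_e\Delta_h\ge4/\pi^2$, and the constant is optimal. This covers the kernel of Ref.~\cite{mf} for all $N$, $d$ and $\nu^*$ at which it is stable.
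ii) For line edges with $\nu^*\le1/2$, $\Delta_e$ increases strictly with $d$. It starts from the closed form (\ref{cin}) and stays below $\nu^*/(1-\nu^*)$.
iii) With screening by the filled levels and $N\to\infty$, the particle-hole symmetric stripe state has $\Delta_e>1$ and irrelevant locking at large $d$. It has $\Delta_e<1$ and relevant locking at small $d$.

Section 2 expresses the transport exponents through the two dimensions at general filling. Section 3 recalls the model and derives the bounds. Section 4 treats the metallic plane and Section 5 the filled levels. Section 6 summarizes the results and their limits.

\section{Non-linear Transport Exponents}

We use the incoherent transport theory of Ref.~\cite{mfprb}, with pinned stripes along $\hat x$ and weak disorder. Voltage drops $V_e$ and $V_h$ across an electron and a hole stripe drive scattering currents per unit length $I_{e,h}(V)\propto{\rm sgn}(V)|V|^{2\Delta_{e,h}-1}$. With $n=[\nu]\ge1$ and $e^2/h=1$, the steady state obeys
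\begin{gather}
V_e+V_h=aE_y,\qquad aj_x=-(n+1)V_e-nV_h,\nonumber\\
j_y=I_e(V_e)+(n+1)E_x=I_h(V_h)+nE_x .
\end{gather}
Setting $j_x=0$ for hard-direction flow, or $j_y=0$ for easy-direction flow, gives
\begin{align}
j_y&=nI_e(naE_y)+(n+1)I_h\big((n+1)aE_y\big),\nonumber\\
aj_x&=(n+1)I_e^{-1}\big((n+1)E_x\big)+nI_h^{-1}(nE_x).
\end{align}
At low bias the smaller dimension $\Delta_<$ dominates the first sum, and the larger dimension $\Delta_>$ dominates the second. If $\Delta_<>1/2$, then $\partial E_y/\partial j_y\sim j_y^\alpha$ and $\partial E_x/\partial j_x\sim j_x^\beta$, with
\begin{equation}
\alpha=\frac{2(1-\Delta_<)}{2\Delta_<-1},\qquad\beta=2(\Delta_>-1).
\label{exponents}
\end{equation}
For $\Delta_e=\Delta_h$ these are the exponents of Refs.~\cite{mfprb,mf}. For $\Delta_<<1/2$ the perturbative hard-direction characteristic has negative slope at low bias.

\section{Quantum Smectic Model}

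Let $\Gamma(y)$ be the direct minus the exchange interaction between guiding centers a distance $y$ apart, and let $k=q_ya/2$. Up to a positive factor, the elastic kernel at $q_x=0$ is \cite{mfprb}
\begin{align}
D_{++}=D_{--}&=\sum_{n\ne0}\Gamma(an)(\cos2kn-1)+\sum_n\Gamma(an+a\nu^*),\nonumber\\
D_{+-}=D_{-+}^*&=-\sum_ne^{2ikn}\,\Gamma(an+a\nu^*).
\label{kernel}
\end{align}
We take $0<k<\pi/2$, write $\langle\cdot\rangle$ for the average over this interval, and call $D$ stable if it is positive definite there. Define
\begin{gather}
K_e=D_{++}+{\rm Re}\,D_{+-},\qquad K_h=D_{++}+{\rm Re}(e^{2ik}D_{+-}),\nonumber\\
K_x=D_{++}\cos k+{\rm Re}(e^{ik}D_{+-}).
\end{gather}
The dimensions derived in Ref.~\cite{mfprb} are
\begin{equation}
\Delta_{e,h}=\langle W_{e,h}\rangle,\qquad
\Delta_m=4\langle W_e\sin^2mk\rangle,\qquad
W_{e,h}=\frac{K_{e,h}}{\sqrt{\det D}} .
\label{dims}
\end{equation}
The hole formula follows from the electron formula by shifting the labels of the $+$ edges by one. The operator with dimension $\Delta_m$ locks electron stripes $m$ periods apart, and is relevant if $\Delta_m<2$. Note that $W_e\equiv1$ gives $\Delta_e=1$ and $\Delta_m=2$.

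The lower bound does not use the Hartree-Fock form (\ref{kernel}). Write $D_{+-}=-\rho D_{++}e^{i(\chi-k)}$. The identity
\[
[1-\rho\cos(\chi-k)][1-\rho\cos(\chi+k)]=(\cos k-\rho\cos\chi)^2+(1-\rho^2)\sin^2k
\]
states that
\begin{equation}
K_eK_h=K_x^2+\sin^2k\,\det D .
\label{identity}
\end{equation}
Hence $W_eW_h\ge\sin^2k$, an uncertainty relation between the widths of electron and hole stripes. The Cauchy-Schwarz inequality gives
\begin{equation}
\Delta_e\Delta_h\ge\langle\sin k\rangle^2=\frac4{\pi^2}.
\label{bound}
\end{equation}
Suppose that only adjacent edges interact, with strengths $\Gamma_e=\Gamma(a\nu^*)$ and $\Gamma_h=\Gamma(a-a\nu^*)$. Then $K_e=2\Gamma_h\sin^2k$, $K_h=2\Gamma_e\sin^2k$ and $K_x=0$, so every point of the hyperbola $\Delta_e\Delta_h=4/\pi^2$ is attained.

In terms of the measurable exponents (\ref{exponents}), the bound reads
\begin{equation}
\frac{(2+\alpha)(2+\beta)}{1+\alpha}\ge\frac{16}{\pi^2}.
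\end{equation}
At the particle-hole symmetric point it gives $\Delta_e\ge2/\pi$. No arrangement of gates or dielectrics can then push $\alpha$ above $(2\pi-4)/(4-\pi)\approx2.66$, or $\beta$ below $4/\pi-2\approx-0.73$.

An upper bound holds when $\Gamma$ is a positive superposition of exponentials $e^{-t|y|/a}$, $t>0$, with convergent sums (\ref{kernel}). For $0\le y<1$,
\[
\sum_ne^{2ikn}e^{-t|n+y|}=\frac{\sinh t(1-y)+e^{-2ik}\sinh ty}{\cosh t-\cos2k}.
\]
With $\lambda_e=\sinh(t\nu^*/2)$ and $\lambda_h=\sinh[t(1-\nu^*)/2]$, a single exponential therefore contributes
\begin{equation}
(K_e,K_h,K_x)=\frac{4\sin^2k\,\coth(t/2)}{\cosh t-\cos2k}
\left(\lambda_e^2,\ \lambda_h^2,\ -\frac{\lambda_e\lambda_h\cos k}{\cosh(t/2)}\right).
\end{equation}
For a superposition, Cauchy-Schwarz gives $K_x^2<K_eK_h\cos^2k$. By (\ref{identity}), $\det D>K_eK_h$, so $D$ is stable and $W_e<\sqrt{K_e/K_h}$. For $\nu^*\le1/2$ we have $\lambda_e/\lambda_h\le\nu^*/(1-\nu^*)$. It follows that $\Delta_e\le\Delta_h$ and
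\begin{equation}
\Delta_e<\frac{\nu^*}{1-\nu^*},\qquad\Delta_m<\frac{2\nu^*}{1-\nu^*}\le2 .
\label{upper}
\end{equation}
For $\nu^*>1/2$, electrons and holes are interchanged. For this class of interactions, Eq.~(\ref{upper}) proves the instability which Ref.~\cite{mfprb} inferred from the computed shape of $W_e$.

\section{Screening by a Metallic Plane}

In this section we treat the edges as line charges, omitting form factors and exchange. With the background dielectric constant absorbed in $e^2$,
\begin{equation}
\Gamma(y)=e^2\ln\Big(1+\frac{4d^2}{y^2}\Big)=2e^2\int_0^\infty\frac{dt}t\,(1-\cos2td)\,e^{-t|y|},
\end{equation}
so (\ref{upper}) holds at every $d$. We take $\nu^*\le1/2$ and show that $W_e(k)$ increases strictly with $d$ at each $k$.

The lattice sums become elementary after differentiation in $d$, because $\partial_d\Gamma$ has Fourier transform $4\pi e^2e^{-2d|p|}$. Put $x=k/\pi$, $u=2\pi xd/a$ and $v=2\pi(1-x)d/a$, so that $u<v$. Poisson summation gives two geometric series, whose total is
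\[
\sum_ne^{2ikn}\partial_d\Gamma(an+ay)=\frac{4\pi e^2}a\,
\frac{e^{-2\pi ixy}\sinh2v+e^{2\pi i(1-x)y}\sinh2u}{\cosh2(u+v)-\cos2\pi y}.
\]
Let $\phi=\pi\nu^*$, $\phi_1=x\phi$ and $\phi_2=(1-x)\phi$. Using
\[
\sinh2(u+v)-\sinh2u-\sinh2v=4\sinh u\sinh v\sinh(u+v),
\]
we find
\begin{align}
\partial_dD_{++}&=w\,(\xi+\zeta+2\cos^2\phi),\nonumber\\
\partial_dD_{+-}&=-w\,\big[(1+\xi)e^{-2i\phi_1}+(1+\zeta)e^{2i\phi_2}\big],
\label{dD}
\end{align}
where
\begin{gather*}
\xi=\frac{\sinh v}{\sinh u}\cosh(u+v),\qquad\zeta=\frac{\sinh u}{\sinh v}\cosh(u+v),\\
w=\frac{8\pi e^2}a\,\frac{\sinh u\sinh v}{\sinh(u+v)\,[\cosh2(u+v)-\cos2\phi]}>0 .
\end{gather*}
The kernel vanishes at $d=0$. Up to a positive factor, $D$ itself therefore has the form (\ref{dD}), with $\xi$ and $\zeta$ replaced by their $w$-weighted averages $\bar\xi$ and $\bar\zeta$ over $(0,d)$. Its determinant is then $4\sin^2\phi\,(\bar\xi\bar\zeta-\cos^2\phi)$, and
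\begin{equation}
W_e=\frac{\sin\phi_1\sin\phi_2}{\sin\phi}\,\frac{X+Y-2C}{\sqrt{XY-C^2}},\qquad
X=\bar\xi\,\frac{\sin\phi_1}{\sin\phi_2},\quad Y=\bar\zeta\,\frac{\sin\phi_2}{\sin\phi_1},
\label{exact}
\end{equation}
with $C=\cos\phi\ge0$. This gives the weight function at all distances and fillings in terms of two quadratures.

Both $\xi$ and $\xi/\zeta$ increase strictly with $d$, since $\sinh v/\sinh u$ does. So does $\zeta$, because
\[
d\,\partial_d\ln\zeta=u\coth u-v\coth v+(u+v)\tanh(u+v)>1-\frac{2v}{\sinh2v}>0 .
\]
Running averages of increasing functions increase, and $\bar\xi/\bar\zeta$ is the running average of $\xi/\zeta$ with weight $w\zeta$. Thus $X$, $Y$ and $X/Y$ all have positive derivatives.

At $d=0$ we have $\bar\xi=1/\bar\zeta=\phi_2/\phi_1$. Hence $XY=1$ there, and
\[
1>Y=\frac{\sin\phi_2/\phi_2}{\sin\phi_1/\phi_1}>\frac{\sin\phi_2}{\phi_2}>\cos\phi_2>C .
\]
It follows that $X>Y>C$ for all $d$. With dots denoting $\partial_d$, the derivative of (\ref{exact}) has the sign of
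\[
(X-Y)(\dot XY-X\dot Y)+2C\,\big[\dot X(Y-C)+\dot Y(X-C)\big],
\]
which is positive. This proves that $\Delta_e$ and every $\Delta_m$ increase strictly with $d$. At every filling, bringing the plane closer increases $\alpha$ for as long as $\Delta_e>1/2$.

As $d\to0$, Eq.~(\ref{exact}) becomes
\[
W_e=\frac1{\sin^2\phi}\left[\frac{\sin^2\phi_1}x+\frac{\sin^2\phi_2}{1-x}\right]-1,
\]
and its average is
\begin{equation}
\Delta_e(d\to0)=\frac{{\rm Cin}(2\pi\nu^*)}{\sin^2\pi\nu^*}-1,\qquad
{\rm Cin}(y)=\int_0^y\frac{1-\cos t}t\,dt .
\label{cin}
\end{equation}
At half filling this is $0.648$. It exceeds $2/\pi\approx0.637$ because the image charges leave a $y^{-2}$ tail however close the plane is. At $\nu^*=0.45$ it is already $0.475$, inside the regime of negative differential conductance.

\section{Screening by Filled Landau Levels}

Aleiner and Glazman \cite{ag} showed that, for $N\gg1/r_s\gg1$, the filled levels act as a medium with static polarizability $g_0[1-J_0^2(pR_c)]$. Here $R_c$ is the cyclotron radius, $g_0=1/(\pi e^2a_B)$, $a_B$ is the effective Bohr radius, and $r_s=\sqrt2/(k_Fa_B)$. As in Ref.~\cite{fks}, we use this form also at the experimental values $r_s\sim1$. With the metallic plane present, the interaction is
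\begin{equation}
g_0V(p)=\frac1{1-J_0^2(pR_c)+\epsilon(p)},\qquad\epsilon(p)=\frac{pa_B}{2(1-e^{-2pd})}.
\end{equation}

We set $\nu^*=1/2$, let $N\to\infty$ at fixed $k_F$, $a_B$ and $d$, and measure lengths in units of $R_c$. We place the stripe wavevector $Q=2\pi/a$ at the first zero of the form factor. For $N=2$ this rule gives the period $5.8$ magnetic lengths used in Ref.~\cite{mf}. Here it gives $Q=2.40483$, and the edge spacing is $b=a/2=1.30637$.

The limiting kernel follows from the usual semiclassical form factors. The direct term comes from $p\sim1$, where the squared form factor is $J_0^2(p)$ and $\epsilon=\epsilon(0)=a_B/4d$. Multiplied by $g_0$, its Fourier transform is
\[
\frac{zJ_0^2}{1-zJ_0^2}=zJ_0^2+z^2\big(J_0^4+U\big),\qquad
U=\frac{zJ_0^6}{1-zJ_0^2},\qquad z=\frac{4d}{4d+a_B}.
\]
The inverse transform of $J_0^2$ vanishes for $|y|>2$, and otherwise equals
\begin{equation}
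P(y)=\frac2{\pi^2}\int_0^{\pi/2}\frac{d\psi}\kappa,\qquad\kappa=\sqrt{y^2\cos^2\psi+4\sin^2\psi}.
\label{P}
\end{equation}
The exchange term comes from $p=k_F\kappa$, where the squared form factor oscillates rapidly about $[\pi p\sqrt{1-p^2/4k_F^2}]^{-1}$. It is given by (\ref{P}) with the extra factor $1/[1+\epsilon(k_F\kappa)]$ in the integrand. Since $b<2<2b$, both $P$ and exchange couple only adjacent edges. Dropping the common factor $z^2/g_0$, we obtain
\begin{gather}
\Gamma_m\equiv\Gamma(mb)=\gamma\,\delta_{m1}+P_2(mb)+\int\frac{dp}{2\pi}\,U(p)\,e^{ipmb},\qquad P_2=P*P,\nonumber\\
\gamma=\frac2{\pi^2}\int_0^{\pi/2}\frac{d\psi}\kappa\,\frac\eta{1+z\eta}\bigg|_{y=b},\qquad\eta=\epsilon(k_F\kappa)-\epsilon(0).
\label{model}
\end{gather}
At $d=\infty$, $\gamma$ is proportional to the box-like potential of Ref.~\cite{fks}. The other two terms carry the long-range tail.

For $1\le r_s\le3/2$ we prove that the kernel (\ref{model}) is stable at every $d$, and that $W=W_e=W_h$ obeys
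\begin{equation}
W(k)<1\ \text{ at }d=0,\qquad W(k)>1\ \text{ at }d=\infty,\qquad 0<k<\pi/2 .
\label{reversal}
\end{equation}

We first reduce (\ref{reversal}) to an inequality linear in $\Gamma$. Put $c=\cos k$, $\tau=\tan^2(k/2)$ and $q=k/b$, and define
\begin{equation}
S(k)=2\sum_{m\ge1}(-1)^{m+1}\Gamma_m(1-\cos mk),\qquad A(k)=S(\pi-k).
\end{equation}
By (\ref{kernel}), $D_{++}=(A+S)/2$ and $e^{ik}D_{+-}=(S-A)/2$. The eigenvalues of $D$ are thus $S$ and $A$. With $r=\sqrt{A/S}$,
\[
W-1=\frac{(r-1)(\tau r-1)}{(1+\tau)r}.
\]
Let $L=\tau A-S/\tau$. For a stable kernel, $L>0$ implies $W>1$, while $L<0$ and $A>S$ together imply $W<1$.

A term of $\Gamma$ with Fourier transform $F$ contributes, by Poisson summation,
\begin{equation}
S_F(k)=\frac1b\sum_{j=1,3,5,\dots}\big[F(jQ+q)+F(jQ-q)-2F(jQ)\big].
\label{poisson}
\end{equation}
This stays finite as $z\to1$, and it shows the mechanism behind (\ref{reversal}). At $z=1$ the filled levels give $U\simeq2/p^2$ at small $p$. A pure $1/p^2$ interaction has $S\propto\tau$, and so lies exactly on the border $L=0$. Exchange lowers $\Gamma_1$, which raises $L$. The estimates below show that the remaining terms cannot undo this effect.

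The numerical input consists of the following values of standard functions \cite{as}:
\begin{gather*}
P(b)=0.19472,\qquad J_0(Q/2)=0.66993,\qquad J_1(Q)^2<0.27,\\
J_0(3Q)=0.29425,\qquad J_1(3Q)=0.05848 .
\end{gather*}
We also use $J_0^2<0.1623$ for $p\ge Q$, the maximum lying at the first positive zero of $J_1$.

To bound $\gamma$, note that $t/(1-e^{-t})\ge1+t/2$ gives $\eta\ge bk_Fa_B/4>0.307$. At $d=\infty$ we have $\eta=\kappa/(\sqrt2r_s)$. Its mean with the weight in (\ref{P}) is $[\sqrt2\pi r_sP(b)]^{-1}<1.156$. Since $\eta/(1+\eta)$ is increasing and concave,
\begin{equation}
\gamma>0.045\ \text{ for all }d,\qquad\gamma<0.105\ \text{ at }d=\infty .
\label{gamma}
\end{equation}

The high harmonics are controlled by ${\cal E}=J_0^2+J_1^2$, which decreases because ${\cal E}'=-2J_1^2/p$. We bound it by Sonin's argument. The function $f=\sqrt pJ_0$ obeys $f''+\Omega f=0$ with $\Omega=1+1/(4p^2)$, so $f^2+f'^2/\Omega$ increases to its limit $2/\pi$. Therefore $(p-\frac12){\cal E}\le f^2+f'^2\le2\Omega/\pi$, and
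\begin{equation}
{\cal E}(p)\le0.3\,Q/p\qquad(p\ge2Q).
\label{envelope}
\end{equation}
Write $J_0=\sqrt{\cal E}\cos\omega$, $J_0'=\sqrt{\cal E}\sin\omega$ and $t=\cos^2\omega$. Bessel's equation gives
\[
(J_0^{2n})''=2n{\cal E}^n\big[t^{n-1}(2n-1-2nt)-p^{-1}\cos^{2n-1}\omega\,\sin\omega\big].
\]
For $n\ge2$ we have $|\cos^{2n-1}\omega\sin\omega|<1/3$. The polynomial in $t$ has minimum $-1$ and maximum $2(1-\frac1n)^{n-1}(1-\frac1{2n})^n$. This maximum is $9/16$ for $n=2$, and is below $\frac89e^{-1/2}<9/16$ for $n\ge3$. Hence
\begin{equation}
\frac{|(J_0^{2n})'|}{2n{\cal E}^n}\le\frac13,\qquad
-1-\frac1{3p}\le\frac{(J_0^{2n})''}{2n{\cal E}^n}\le\frac9{16}+\frac1{3p}.
\label{derivs}
\end{equation}
We apply these bounds term by term to $U=\sum_{n\ge3}z^{n-2}J_0^{2n}$, using $\sum_{n\ge3}2n{\cal E}^n\le7.64\,{\cal E}^3$ for ${\cal E}\le0.1623$.

The first two terms of (\ref{model}) vanish for $m\ge4$. With $\sigma=P_2(b)-4P_2(2b)+9P_2(3b)$, their contributions are exactly
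\begin{align}
S_0&=2(1-c)\Big\{\gamma+\sigma+(1-c)\big[2P_2(2b)-4(2+c)P_2(3b)\big]\Big\},\nonumber\\
L_0&=-4c\,\big[\gamma+\sigma-4P_2(3b)\sin^2k\big].
\label{short}
\end{align}
On its support $P$ decreases with $|y|$ and is at least $1/(2\pi)$. Thus
\[
P_2(2b)\ge\frac{4-2b}{4\pi^2}>0.035,\qquad0\le P_2(3b)\le(4-3b)P(b)^2<0.0031,
\]
and the square bracket in $S_0$ is positive for all $|c|\le1$. The $k^2$ term of (\ref{poisson}) gives $b^3\sigma=\sum_j(J_0^4)''(jQ)$. The $j=1$ term vanishes and the $j=3$ term is $-0.0256$. By (\ref{envelope}) and (\ref{derivs}), the rest lies between $-0.0454$ and $0.0261$. Therefore
\begin{equation}
-0.032<\sigma<0.001 .
\label{sigma}
\end{equation}

The last term of (\ref{model}) contributes $bS_U=U(Q-q)+U(Q+q)+T(k)$, where $T$ collects the harmonics $j\ge3$. For $k\le\pi/2$ their arguments are at least $(j-\frac12)Q$. Since $\sum_{j=3,5,\dots}(j-\frac12)^{-3}<0.0831$, Eqs.~(\ref{envelope}) and (\ref{derivs}) give
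\begin{equation}
-0.0181\,q^2\le T(k)\le0.0106\,q^2 .
\label{T}
\end{equation}

We can now prove stability. Using $U\ge0$ and $k^2\le\pi^2(1-c)/4$, we have
\[
S\ge2(1-c)(\gamma-0.043)>0 .
\]
In $A$ we discard the positive terms of (\ref{poisson}) and find
\[
A\ge2(\gamma-0.032)-\frac2b\sum_{j=3,5,\dots}\frac{(0.3/j)^3}{0.9}>0.02 .
\]
Both bounds hold at every $d$.

At $d=0$ we have $U=0$. Then $L=L_0<0$, because $0.045-0.032-0.0124>0$. Also $A-S=4c[\Gamma_1+(4c^2-3)\Gamma_3]>0$, because $\Gamma_1>0.045>3\Gamma_3$. This proves the first half of (\ref{reversal}).

At $d=\infty$, put $M(k)=\tan^2(k/2)\,U(k/b)$ and $G(k)=U(Q+q)+T(k)$. Then
\begin{equation}
bL_U=\big[M(k)-M(\pi-k)\big]+\tau\big[G(\pi-k)-G(k)\big]-\frac{4c}{\sin^2k}\,G(k).
\label{three}
\end{equation}
We bound the three terms in turn.

For the first, write $J_0(Qx)=\cos(\pi x/2)\,e^{-\vartheta(x)}$, with $x=k/\pi$. The zeros of $J_0$ satisfy $j_n<n\pi<(2n-1)Q$ for $n\ge2$. The product formulas for $J_0$ and the cosine then show that $\vartheta$ is a series in $x^2$ with positive coefficients. It begins with $\theta x^2$, where $\theta=Q^2/4-\pi^2/8>0.212$. Now
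\[
M=\mu(x)\cos^4\frac k2,\qquad\mu(x)=\frac{e^{-4\vartheta}}{1+(e^{2\vartheta}-1)/\sin^2(k/2)} .
\]
Both $(e^{2\vartheta}-1)/x^2$ and $x^2/\sin^2(k/2)$ increase, so $\mu(x)e^{4\theta x^2}$ decreases on $(0,1)$. For $x\le1/2$ we have $c\le1-4x^2\le4(1-x)^2-1$. Hence $\mu(x)\ge\mu_*e^{\theta c}$ and $\mu(1-x)\le\mu_*e^{-\theta c}$, where $\mu_*=4U(Q/2)>0.6559$. It follows that
\[
M(k)-M(\pi-k)\ge\frac{\mu_*}4\big[(1+c)^2e^{\theta c}-(1-c)^2e^{-\theta c}\big]
\ge\mu_*\Big(1+\frac\theta2\Big)c>0.725\,c .
\]

For the second term,
\[
G(\pi-k)-G(k)=\sum_{n\ge1}(-1)^{n+1}\int_{nQ+q}^{(n+1)Q-q}U'(p)\,dp .
\]
In the $n=1$ integral, $U'$ is negative only beyond the first positive zero of $J_1$, where ${\cal E}<0.1623$. The sum is therefore at least
\[
-\frac{7.64}3\Big[0.1623^3+\sum_{n\ge2}(0.3/n)^3\Big](Q-2q)>-0.025\,(Q-2q).
\]
Since $\tau(Q-2q)=(2/b)\,\tau\arcsin c\le2c/b$, the second term exceeds $-0.039\,c$.

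For the third term, $J_0^2(Q+q)\le{\cal E}(Q)q^2<0.27\,q^2$ gives $U(Q+q)<0.0085\,q^2$. With (\ref{T}) we have $G<0.0191\,q^2$. Since $4q^2/\sin^2k\le Q^2$, the third term exceeds $-0.111\,c$.

Adding the three bounds gives $L_U>0.575\,c/b>0.440\,c$. By (\ref{gamma}), (\ref{short}) and (\ref{sigma}),
\begin{equation}
L=L_U+L_0>(0.436-4\gamma)\,c>0 .
\end{equation}
This completes the proof of (\ref{reversal}).

The excess of $W$ over one is appreciable at long wavelengths. As $k\to0$ we have $A\simeq2b/k^2$ and $\lim S/k^2<0.111$, so $W(0^+)>1.2$. Without the filled levels, $W(0^+)=0$ \cite{mf}.

By (\ref{dims}) and (\ref{exponents}), Eq.~(\ref{reversal}) gives, for every $m\ge1$,
\begin{equation}
\begin{array}{lllll}
d=0:&\Delta_e<1,&\Delta_m<2,&\alpha>0,&\beta<0,\\[2pt]
d=\infty:&\Delta_e>1,&\Delta_m>2,&\alpha<0,&\beta>0 .
\end{array}
\end{equation}
The stability bounds, together with $A=O(k^{-2})$ and $S=O(1)$, make $W$ uniformly bounded. The dimensions are therefore continuous on $0\le d\le\infty$. There is a finite distance at which both non-linearities vanish, and one at which locking of neighboring stripes is marginal. These distances are multiples of $a_B$ which depend only on $r_s$. They do not scale with the stripe period.

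\section{Summary}

The non-linear exponents of a quantum Hall smectic obey the sharp, parameter-free constraint (\ref{bound}) at every filling. For line edges, a metallic plane lowers the smaller dimension monotonically to the value (\ref{cin}), and locking is relevant at all distances.

The inequalities $\Delta_e<1$ and $\Delta_m<2$ found in Refs.~\cite{mfprb,mf} are not general properties of the particle-hole symmetric edge model. Both are reversed at large $N$ when the filled levels screen the interaction, and a nearby plane restores them. A change in the sign of the non-linearity with gate distance would test this prediction.

Several questions remain open. We have proved monotonicity in $d$ only for line edges. The sign reversal is proved for the limiting kernel (\ref{model}) with $a=2.61R_c$, which is slightly below the variational estimate $2.7R_c$ \cite{fks}. That kernel uses the screened interaction beyond the small-$r_s$ regime in which it was derived. We have not determined how large $N$ must be, and make no claim of reversal at $N=2$. Finally, irrelevance of the locking operators removes the crystallization mechanism of Ref.~\cite{mfprb}, but does not exclude instabilities driven by other operators.

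\end{document}
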